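\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{All Harmonics of the Aharonov-Bohm Current in a Chiral Luttinger Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate every harmonic of the Aharonov-Bohm current through two tunnel contacts between Laughlin edge states, at arbitrary temperature, voltage, and contact separation. The $m$th harmonic first appears at order $2m$ in the tunneling amplitudes, and we show that its coefficient is given exactly by the $m$th cluster coefficient of a one-dimensional gas of hard rods. The result holds for both electron and quasiparticle tunneling, and contains the existing second-order theory of this model as the case $m=1$. The ratio of the second conductance harmonic to the square of the first is a universal function of temperature. For electron tunneling at filling factor $1/3$ its low-temperature value is $660/7$ times that of a Fermi liquid, and at high temperature it measures the charge of the tunneling particle.
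\end{abstract}
\maketitle

A central problem in the theory of the fractional quantum Hall effect is to understand how its strongly correlated edge conducts in a phase-coherent device. For noninteracting edge states, an interferometer is described by a sum over single-particle paths that wind around it any number of times. At filling factor $1/q$ ($q$ odd), however, Wen showed that the edge is a chiral Luttinger liquid (CLL) \cite{Wen}, for which no such description is available. For a single point contact, much is known beyond the power laws of Kane and Fisher \cite{KF}. Fendley, Ludwig, and Saleur obtained the current from the Bethe ansatz \cite{FLudS}. Fendley, Lesage, and Saleur conjectured that it follows from a partition function at imaginary voltage, which they evaluated with Jack polynomials \cite{FLS}, and Bazhanov, Lukyanov, and Zamolodchikov derived a relation of this kind from real-time perturbation theory \cite{BLZ}.

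Much less is known when two contacts enclose a flux. Geller, Loss, and Kirczenow \cite{GLK} calculated the Aharonov-Bohm (AB) current for electron tunneling past a strongly coupled antidot, and found a crossover from power-law to exponential temperature dependence. Chamon {\it et al.} \cite{Chamon} treated quasiparticle tunneling in the Fabry-P\'erot geometry, which has since been realized \cite{Nakamura}. Smits, Slingerland, and Simon \cite{Smits} extended the theory to general multichannel edges. These CLL calculations are all of second order in the tunneling, and so give only the fundamental harmonic. Recent third- and fourth-order work concerns single traversals of loops with three or four contacts \cite{Sukhorukov,Sano}. Nonperturbative results exist for the equal-arm Mach-Zehnder geometry \cite{PA} and for equilibrium two-boundary problems \cite{CSS}. To our knowledge, the higher harmonics of the nonequilibrium current through a fractional Fabry-P\'erot cavity of finite size have not been calculated.

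In this Letter we obtain all of them. Let the two contacts have amplitudes $\gamma_1$ and $\gamma_2$ and be a distance $d=L/2$ apart along each edge, and let $\theta=\arg(\gamma_1\gamma_2^*)$ be the AB phase. We set $\hbar$, $k_{\rm B}$, $e$, and the edge velocity to unity, so that the crossover temperature of Ref.~\cite{GLK} is $T_0=1/\pi L$. The tunneling particle has charge $e^*$ and exponent $g$, with $(g,e^*)=(q,1)$ for electrons and $(1/q,1/q)$ for quasiparticles, and $\omega\equiv e^*V$. Our main result is that, for any $g>0$, $T>0$, $L>0$, and $V$, the $m$th harmonic of the tunneling current is $I_m\cos m\theta+O(\gamma^{2m+2})$, where
\begin{equation}
I_m=-4m\,e^*T\,y^m\,{\rm Im}\,F_m\Big(p=\frac{i\omega}{2\pi T}\Big),
\qquad y\equiv 4\pi^2|\gamma_1\gamma_2|(2\pi T)^{2g-2}.
\label{main}
\end{equation}
The functions $F_m(p)$ are defined by the power series
\begin{equation}
\exp\sum_{m\ge1}F_m y^m=Z(y)\equiv 1+\sum_{n\ge1}y^n
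\sum_{\lambda_1\ge\cdots\ge\lambda_n\ge0}\ \prod_{i=1}^n f\big(\lambda_i+g(n-i)\big),
\label{Z}
\end{equation}
where the $\lambda_i$ are integers and
\begin{equation}
f(k)\equiv r^{2k+p+g}\,u(k)\,u(k+p),\qquad
u(k)\equiv\frac{\Gamma(k+g)}{\Gamma(g)\Gamma(k+1)},\qquad r\equiv e^{-T/T_0}.
\label{f}
\end{equation}
Thus $Z$ is the partition function of hard rods of length $g$, separated by integer gaps, with activity $yf(k)$ at position $k$. The sums over $\lambda$ converge geometrically. For electrons they are elementary, and at $T=0$ each harmonic reduces to a single Bessel function. At high temperature the harmonics $G_m$ of the linear conductance decay as $T^{2m(g-1)+1}e^{-mgT/T_0}$. Finally, the amplitudes cancel from
\begin{equation}
{\cal R}\equiv-\frac{e^2}{h}\,\frac{G_2}{G_1^2},
\label{R}
\end{equation}
which therefore provides a test of CLL theory that requires no knowledge of the contacts.

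We use the standard two-contact model \cite{GLK,Chamon}, in which two infinite counterpropagating edges at temperature $T$ are coupled by
\begin{equation}
H_T(t)=\sum_{j=1,2}(A_j+A_j^\dagger),\qquad A_j(t)=\gamma_je^{-i\omega t}B_j(t).
\end{equation}
Here $B_j$ transfers a charge $e^*$ between the edges at the point $x_j$, and the current is $I=-ie^*\sum_j\langle A_j-A_j^\dagger\rangle$. Assign a sign $\sigma=+1$ to each $B$ and $\sigma=-1$ to each $B^\dagger$. In the uncoupled system, the average of a product of these vertices vanishes unless it is neutral, $\sum_i\sigma_i=0$, and is otherwise
\begin{equation}
C=\prod_{i<j}D(x_{ij},t_{ij})^{g\sigma_i\sigma_j},\qquad
D(x,t)\equiv\frac{\cosh2\pi Tx-\cosh2\pi Tt}{2\pi^2T^2}.
\label{C}
\end{equation}
Vertex $i$ stands to the left of vertex $j$, $x_{ij}$ is their separation, and $t_{ij}=t_i-t_j-ia$, with $a$ a cutoff. For $-1/T<{\rm Im}\,t<0$ the function $D$ avoids $(-\infty,0]$, and the principal power is meant. In the notation of Ref.~\cite{GLK}, $4\pi^2|\gamma_1\gamma_2|=|\Gamma|^2a^{2q-2}$.

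A term proportional to $e^{im\theta}$ has $m$ more factors of $\gamma_1$ than of $\gamma_1^*$. By neutrality it also has $m$ more factors of $\gamma_2^*$ than of $\gamma_2$. The lowest-order term is therefore proportional to $\kappa^m$, where $\kappa\equiv\gamma_1\gamma_2^*$, and may be calculated with $H_T$ replaced by
\begin{equation}
H'=A_1+A_2^\dagger .
\end{equation}
All positive vertices now sit at $x_1$ and all negative ones at $x_2$. Write $\langle A_1\rangle=\sum_m\kappa^m\alpha_m(\omega)$ for the steady state generated by $H'$. Since (\ref{C}) is unchanged when all signs are reversed and the contacts are exchanged, $\langle A_2^\dagger\rangle=\sum_m\kappa^m\alpha_m(-\omega)$. The coefficient of $\kappa^m$ in $I$ is thus $-ie^*[\alpha_m(\omega)-\alpha_m(-\omega)]$, and that of $\kappa^{*m}$ is its complex conjugate. Because $F_m(-p)=F_m(p)^*$ for imaginary $p$, Eq.~(\ref{main}) will follow once we show that
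\begin{equation}
\alpha_m=-mT\,\big[4\pi^2(2\pi T)^{2g-2}\big]^m F_m(p).
\label{claim}
\end{equation}
We do this in four steps. The second and third adapt the single-contact argument of Ref.~\cite{BLZ} to the presence of a time delay, and the fourth uses the method of Ref.~\cite{FLS}.

We first show that $\alpha_m$ is finite and analytic in $g$. The Keldysh expansion gives
\begin{equation}
\alpha_m=\frac{(-i)^{2m-1}}{(m-1)!\,m!}\int_K dt_2\cdots dt_{2m}\,e^{-i\omega X}\,C,
\qquad X\equiv\sum_i\sigma_it_i .
\label{keldysh}
\end{equation}
There are $m$ vertices of each sign, ordered along the contour $K$ from $-\infty$ to $0$ and back, and the observed vertex is at $t_1=0$. A switching factor $e^{\eta t_i}$ with $\eta\to0^+$ is understood at each vertex. Vacuum terms cancel between the two branches, so $C$ may be replaced by its connected part $C_{\rm c}$. The integrand is analytic in each ordered sector, and we tilt the contour to
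\begin{equation}
t(s)=-|s|-\frac{i\epsilon s}{1+|s|},\qquad -\infty<s<\infty,\qquad 0<\epsilon<\frac1{4T}.
\end{equation}

Let $\ell=\max_i|{\rm Re}\,t_i|$, and let $Q(t)$ be the sum of the signs of the vertices with ${\rm Re}\,t_i>t$. We use $\lesssim$ for a bound that holds up to a polynomial in $\ell$, uniformly for small $a$ and locally uniformly in the half plane ${\rm Re}\,g>0$. On the tilted contour, $t_{ij}$ stays at least a constant times $(1+\ell)^{-2}$ away from the zeros $\pm d$ of $D(d,t)$. Hence $|D(0,t)|\lesssim e^{2\pi T|{\rm Re}\,t|}$ and $|D(d,t)|^{-1}\lesssim e^{-2\pi T|{\rm Re}\,t|}$. For a neutral set of vertices, $\sum_{i<j}\sigma_i\sigma_j|{\rm Re}\,t_{ij}|=-\int Q^2dt$, so that
\begin{equation}
|C|\lesssim\exp\Big[-2\pi T\,{\rm Re}\,g\int Q^2dt\Big].
\label{bound}
\end{equation}

The real parts of the times always contain a gap of length $\Lambda\ge\ell/(2m-1)$. If this gap divides a neutral subset of the vertices into two charged parts, then (\ref{bound}) shows that the average of that subset is exponentially small in $\Lambda$. If the two parts are neutral, we use
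\begin{equation}
D(x,t)=(2\pi T)^{-2}e^{2\pi Tt\pm i\pi}\big[1+O(e^{-2\pi T\,{\rm Re}\,t})\big]
\label{asymptotic}
\end{equation}
for each pair that straddles the gap. The sign in (\ref{asymptotic}) depends only on the branch of the earlier vertex, so the leading factors cancel by neutrality. In either case the average factorizes across the gap, up to an error that is exponentially small in $\Lambda$. A connected part vanishes under exact factorization, and therefore $|C_{\rm c}|\lesssim e^{-c\ell}$ for some $c>0$.

For real $\omega$, the limits $a\to0$ and $\eta\to0$ may now be taken under the integral in either order, and the result is analytic for ${\rm Re}\,g>0$. The right side of (\ref{claim}) is analytic there too, because $u(k)$ grows at most as a power. It is consequently enough to prove (\ref{claim}) for $0<g<1/m^2$, as we now assume.

In the second step we return to the real axis, with the full correlator and $a=0$. There are $m^2$ light-cone singularities, each of the form $|t_{ij}\pm d|^{-g}$, and their product is locally integrable by H\"older's inequality. Apart from these singularities, (\ref{bound}) still holds. A spacelike pair contributes a positive factor to $C$. A timelike pair contributes the phase $e^{\pm i\pi g\sigma_i\sigma_j}$, with the upper sign when the earlier vertex is on the forward branch. The branches can thus be summed vertex by vertex, giving
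\begin{equation}
\alpha_m=\frac1{(m-1)!\,m!}\int_{-\infty}^0\prod_{k=2}^{2m}\big[2\sin(\pi g\sigma_kS_k)\,dt_k\big]\,|C|\,e^{-i\omega X},
\label{sines}
\end{equation}
where $S_k$ is the sum of the signs of the vertices in the forward light cone of vertex $k$.

The integrand vanishes unless every $S_k\ne0$, and this has two consequences. Let $Q_\pm(t)$ count the positive and negative vertices later than $t$, and let $s_1>s_2>\cdots$ be the times of the negative ones. The vertex at $s_j$ has $S=Q_+(s_j+d)-(j-1)$. By induction on $j$ this is nonnegative, and since it cannot vanish, $Q_+(s_j+d)\ge j$. It follows that
\begin{equation}
Q(t)=Q_+(t)-Q_-(t)\ge0\quad\mbox{for all } t .
\label{positive}
\end{equation}
Furthermore, an interval between consecutive vertices on which $Q=0$ has length at most $d$, for otherwise the vertex at its earlier end would have $S=0$. There are fewer than $m$ such intervals. Neither conclusion uses overall neutrality.

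In (\ref{sines}) we therefore have $X=\int Q\,dt\ge0$ and $\int Q^2dt\ge X\ge\ell-md$. Since $e^{-i\omega X}=e^{-2\pi TpX}$, the bound (\ref{bound}) shows that $\alpha_m$ is analytic for ${\rm Re}\,p>0$, and bounded and continuous for ${\rm Re}\,p\ge0$.

In the third step we take $p$ to be a nonnegative integer, so that $e^{\mp i\omega t}$ is periodic under $t\to t-i/T$. Define the imaginary-time averages
\begin{equation}
{\cal Z}=\Big\langle T_\tau\,e^{-\int_0^{1/T}d\tau H'(-i\tau)}\Big\rangle_0,\qquad
{\cal N}=\Big\langle T_\tau\,A_1(0)\,e^{-\int_0^{1/T}d\tau H'(-i\tau)}\Big\rangle_0 .
\end{equation}
Translation invariance in $\tau$ gives ${\cal N}=-T\kappa\,\partial_\kappa{\cal Z}$. In each term of ${\cal N}$ through order $\kappa^m$, deform the path from $0$ to $-i/T$ into
\[
0\ \to\ -t_0\ \to\ -t_0-i/T\ \to\ -i/T .
\]
Cauchy's theorem applies because the integrand is analytic when the imaginary parts of the times are distinct, and continuous when two times meet. The horizontal legs may be made flat because the light-cone singularities are integrable. By periodicity they are the backward and forward Keldysh branches, cut off at $-t_0$.

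The factor linking a horizontal vertex to one on the vertical leg does not depend on the branch of the former. The branch sum thus produces the same sines as in (\ref{sines}), and (\ref{positive}) holds for $t>-t_0$. In particular, $|e^{-i\omega X}|\le1$. Now let $t_0\to\infty$. If the horizontal vertices have a net charge, then $Q\ge1$ on all of $(-t_0,0)$ except for a length $md$, and the term vanishes by (\ref{bound}). If they are neutral, configurations in which they extend beyond $-t_0/2$ are exponentially small for the same reason. In the remaining configurations they decouple from the vertical leg by (\ref{asymptotic}). Hence ${\cal N}={\cal Z}\sum_l\kappa^l\alpha_l$ through order $\kappa^m$, or
\begin{equation}
\sum_l\kappa^l\alpha_l=-T\kappa\,\partial_\kappa\ln{\cal Z},\qquad p=0,1,2,\dots
\label{integer}
\end{equation}

In the last step we evaluate ${\cal Z}$. Represent a positive vertex at imaginary time $\tau$ by $z=e^{-2\pi iT\tau}$, and a negative one similarly by $w$. Then $(2\pi T)^2D$ equals $|z-z'|^2$ or $|w-w'|^2$ for like signs, and $|1-rz/w|^2/r$ for unlike signs. The coefficient of $[4\pi^2(2\pi T)^{2g-2}\kappa]^n$ in ${\cal Z}$ is therefore
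\begin{equation}
Z_n=\frac{r^{gn^2}}{(n!)^2}\oint\prod_{i=1}^n\frac{dz_i}{2\pi iz_i}\frac{dw_i}{2\pi iw_i}\Big(\frac{w_i}{z_i}\Big)^p\,
\frac{|\Delta(z)\Delta(w)|^{2g}}{\prod_{i,j}|1-rz_i/w_j|^{2g}},
\label{coulomb}
\end{equation}
where $\Delta$ is the Vandermonde determinant. The Jack polynomials $P_\lambda$ in $n$ variables, with parameter $1/g$, satisfy \cite{Macdonald}
\begin{align}
&\prod_{i,j}(1-z_iz_j')^{-g}=\sum_\lambda b_\lambda P_\lambda(z)P_\lambda(z'),\label{cauchy}\\
&\frac1{n!}\oint\prod_i\frac{dz_i}{2\pi iz_i}\,|\Delta(z)|^{2g}P_\lambda(z)P_\mu(1/z)=\delta_{\lambda\mu}N_\lambda,
\qquad b_\lambda N_\lambda=\prod_{i=1}^nu\big(\lambda_i+g(n-i)\big).
\end{align}
They also obey $(z_1\cdots z_n)^pP_\lambda=P_{\lambda+p}$, where $p$ is added to each of the $n$ parts, so that $N_{\lambda+p}=N_\lambda$.

We expand $\prod(1-rz_i/w_j)^{-g}$ and its complex conjugate with (\ref{cauchy}), using partitions $\mu$ and $\lambda$ respectively. Both series converge uniformly because $r<1$. Orthogonality forces $\mu=\lambda+p$, and
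\begin{equation}
Z_n=\sum_\lambda r^{gn^2+np+2\sum_i\lambda_i}\,(b_\lambda N_\lambda)(b_{\lambda+p}N_{\lambda+p}).
\end{equation}
With $k_i=\lambda_i+g(n-i)$, the exponent of $r$ is $\sum_i(2k_i+p+g)$. Thus $Z_n$ is the coefficient of $y^n$ in (\ref{Z}), and (\ref{integer}) gives (\ref{claim}) at $p=0,1,2,\dots$

For $g<1$, Euler's beta integral gives $|u(k)|\le1$ when ${\rm Re}\,k\ge0$. Both sides of (\ref{claim}) are therefore analytic for ${\rm Re}\,p>0$ and bounded and continuous up to the imaginary axis. By Carlson's theorem, such a function is determined by its values at the nonnegative integers. The two sides thus agree at real $\omega$, and by the first step they agree for all $g>0$. This establishes (\ref{main}).

We now examine the result. The first two coefficients are
\begin{equation}
F_1=r^{g+p}u(p)\,{}_2F_1(g,g+p;1+p;r^2),\qquad
F_2=\sum_{\lambda_1\ge\lambda_2\ge0}f(\lambda_1+g)f(\lambda_2)-\tfrac12F_1^2 .
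\end{equation}
For $g=3$ the first of these becomes
\begin{equation}
F_1=r^p\,\frac{p^2+3p\coth(T/T_0)+3\coth^2(T/T_0)-1}{16\sinh^3(T/T_0)},
\end{equation}
and $I_1$ is precisely the finite-temperature AB current of Ref.~\cite{GLK}. For $g=1$ we have $Z=\prod_{k\ge0}(1+yr^{2k+p+1})$, so that
\begin{equation}
I_m^{\rm FL}=2(-1)^{m-1}y^m\,\frac{T\sin(mVL/2)}{\sinh(mT/T_0)},\qquad
{\cal R}^{\rm FL}=\frac{\tanh(T/T_0)}{2T/T_0}.
\label{FL}
\end{equation}
This agrees, at leading order in every harmonic, with the Landauer formula for the double-barrier transmission probability, which is proportional to $|1+ye^{i(\theta+EL)}|^{-2}$.

For electron tunneling, $g=q$, the rods live on the integers, and the standard recursion for exclusion statistics applies \cite{OP}. Let $Z^{(k)}$ be the part of (\ref{Z}) in which all rod positions are at least $k$. Site $k$ is either empty or occupied, so $Z^{(k)}=Z^{(k+1)}+yf(k)Z^{(k+q)}$. The ratio $W(k)=Z^{(k)}/Z^{(k+1)}$ then obeys
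\begin{equation}
W(k)=1+\frac{yf(k)}{W(k+1)\cdots W(k+q-1)} .
\label{W}
\end{equation}
Writing $\ln W(k)=\sum_mc_m(k)y^m$, we have $F_m=\sum_{k\ge0}c_m(k)$, where $c_m(k)$ is a homogeneous polynomial of degree $m$ in finitely many $f(k+j)$.

Now $u$ is a polynomial. As a function of $\xi=k+p/2$, $c_m$ is therefore $r^{2m\xi}$ times a real polynomial in $\xi$ and $p^2$, and the sum over $k$ is elementary. It can also be converted to an integral. For $s>0$ and $p=iV/2\pi T$,
\begin{equation}
{\rm Im}\sum_{k\ge0}e^{-s(k+p/2)}=-\frac{\sin(sV/4\pi T)}{1-e^{-s}}
=-\int\frac{dE}{4\pi T}\,\delta n(E)\,e^{-s(iE/2\pi T-1/2)},
\end{equation}
where $\delta n(E)=n_{\rm F}(E-V/2)-n_{\rm F}(E+V/2)$ and $n_{\rm F}$ is the Fermi function. Differentiating this identity with respect to $s$ supplies the powers of $\xi$, and we obtain the Landauer-like form
\begin{equation}
I_m=\frac{my^m}{\pi}\int dE\ \delta n(E)\ c_m\Big|_{\xi=iE/2\pi T-1/2}.
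\label{landauer}
\end{equation}
The effective transmission in (\ref{landauer}) depends on $V$ and $T$ as well as on $E$.

{\sl Low-temperature} $(T\ll T_0)$ {\sl regime}: Here we consider electron tunneling. As $T\to0$ in (\ref{landauer}), every $yf(k+j)$ tends to the same limit,
\[
Y=\frac{4\pi^2|\gamma_1\gamma_2|}{\Gamma(q)^2}\Big(\frac{V^2}4-E^2\Big)^{q-1}e^{-iEL}.
\]
Equation (\ref{W}) reduces to $W=1+YW^{1-q}$, and Lagrange inversion gives $my^mc_m\to(-1)^{m-1}\binom{mq-1}{m-1}Y^m$. The integral over $|E|<V/2$ is then Poisson's representation of a Bessel function. For $V>0$,
\begin{equation}
I_m=\frac{(-1)^{m-1}\Gamma(mq)}{\sqrt\pi\,\Gamma(m)}
\Big[\frac{4\pi^2|\gamma_1\gamma_2|}{\Gamma(q)^2}\Big]^m
\Big(\frac{V}{mL}\Big)^{\nu_m}J_{\nu_m}\Big(\frac{mVL}2\Big),
\qquad\nu_m\equiv m(q-1)+\tfrac12 .
\label{bessel}
\end{equation}
The $m$th harmonic grows as $V^{2m(q-1)+1}$ for $V\ll T_0$, and oscillates with an envelope $V^{m(q-1)}$ for $V\gg T_0$. For $m=1$, (\ref{bessel}) is the result of Ref.~\cite{Chamon}. As $L\to0$ its coefficients become proportional to $(-1)^{m-1}\Gamma(mq)/[\Gamma(m)\Gamma(\nu_m+1)]$, which are those of the Bethe-ansatz series for a single contact \cite{FLudS}. This is an independent check at every order.

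When both $T$ and $V$ are small compared with $T_0$, we may set $r=1$ in (\ref{landauer}). Then $2i\,{\rm Im}\,F_m=F_m(p)-F_m(-p)$ is an odd polynomial in $p$ of degree $2m(q-1)+1$. At nonnegative integer $p$ the difference telescopes to $-\sum_{k=-p}^{-1}c_m(k)$. For $q=3$,
\[
c_1=f(k),\qquad c_2=-f(k)\big[\tfrac12f(k)+f(k+1)+f(k+2)\big].
\]
The sums vanish for $p=1,2$. For $p=3,4,5$ the nonzero values of $f$ in the range of summation are $(1)$, $(3,3)$, and $(6,9,6)$. Hence $\sum c_1=1,6,21$ and $\sum c_2=-\frac12(\sum c_1)^2$ at these three points. These values fix both polynomials, and with $\zeta\equiv V/2\pi T$ we find \cite{misprints}
\begin{equation}
I_1=\frac{yV}{120\pi}(\zeta^2+1)(\zeta^2+4),\qquad
I_2=-\frac{yI_1}{84}\big(5\zeta^4+65\zeta^2+264\big).
\label{third}
\end{equation}
In linear response $G_1=y/30\pi\propto T^4$ and $G_2=-11y^2/105\pi\propto T^8$, so that
\begin{equation}
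{\cal R}=\frac{330}7\approx47 .
\end{equation}
The Fermi-liquid value, from (\ref{FL}), is $1/2$. The two liquids thus differ by nearly two orders of magnitude in a number that can be extracted from a single flux sweep, without fitting a power law.

{\sl High-temperature} $(T\gg T_0)$ {\sl regime}: Here $g$ is again arbitrary. The $n$-rod term in (\ref{Z}) is of order $r^{gn^2}$, so the coefficient of $y^m$ in $\ln Z$ is dominated by the $m$th power of the one-rod term. This gives $F_m=(-1)^{m-1}f(0)^m/m$, with relative corrections of order $r^2$ and $r^{2g}$, and
\begin{equation}
I_m\simeq4(-1)^me^*T\,y^me^{-mgT/T_0}\,
{\rm Im}\Big[e^{-i\omega L/2}\,u\Big(\frac{i\omega}{2\pi T}\Big)\Big]^m .
\label{high}
\end{equation}
The decay rate is linear in $m$, even though the $m$-rod term itself decays as $e^{-m^2gT/T_0}$. For $\omega\gg T$ we have $u(p)\simeq p^{g-1}/\Gamma(g)$, and the high-temperature nonlinear law of Ref.~\cite{GLK} becomes the first member of the family
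\begin{equation}
I_m\propto T^{m(g-1)+1}e^{-mgT/T_0}\,V^{m(g-1)}\sin\Big\{\frac m2\big[\omega L-\pi(g-1)\big]\Big\}.
\end{equation}
In linear response, with $\psi$ the digamma function,
\begin{equation}
G_m\simeq(-1)^{m-1}\frac{2m\,e^{*2}}{\pi}\,y^me^{-mgT/T_0}\Big[\frac T{T_0}-\psi(g)+\psi(1)\Big].
\end{equation}
Restoring the electron charge, we obtain
\begin{equation}
\frac1{\cal R}\simeq2\Big(\frac{e^*}e\Big)^2\Big[\frac T{T_0}-\psi(g)+\psi(1)\Big].
\end{equation}
A plot of $1/{\cal R}$ against $T/T_0$ therefore approaches a straight line, whose slope gives the tunneling charge and whose zero gives the exponent $g$. At filling factor $1/3$ the slope is $2$ for electrons and $2/9$ for quasiparticles. For electrons the line extrapolates to zero at $T=3T_0/2$, whereas for a Fermi liquid it passes through the origin.

To summarize, we have extended the CLL theory of the two-contact AB effect from one winding to any number of windings, for all temperatures, voltages, and sizes. The leading coefficient of each harmonic is independent of the cutoff and is given exactly by (\ref{main}). We have not calculated the corrections of relative order $|\gamma_j|^2$, which involve $B$ and $B^\dagger$ at the same contact, so the result applies to weak contacts and is not a solution at arbitrary transparency. As in the second-order theory, the model assumes one mode per edge, one tunneling species, a fixed number of bulk quasiparticles, and no long-range Coulomb interaction. Under these conditions the first two harmonics provide a universal ratio that separates Luttinger from Fermi liquids at both low and high temperature.

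\end{document}
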